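\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HG}[4]{{}_{2}F_{1}\left(#1,#2;#3;#4\right)}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[Wright--Fisher excursions from Dynkin's formula]{Excursions of the Wright--Fisher diffusion from Dynkin's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jenkins, Koskela, Rivero, Sant, Span\`o and Valenti\'c built the Wright--Fisher diffusion from its excursions away from the two boundary points, and determined the excursion measures through their entrance laws and a killed resolvent. We give a short proof of this description. One expectation is computed in two ways, by summing over excursions and by Dynkin's formula with a boundary term. The two answers contain the same unknown factor, and cancelling it leaves the entrance law. The same form of Dynkin's formula gives the killed resolvent, the rate of switching between the boundaries, and the Laplace exponent behind the Hausdorff dimension of the zero set.
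\end{abstract}

\maketitle

\section{Introduction}

The Wright--Fisher diffusion models the frequency of an allele under genetic drift and recurrent mutation. When both mutation parameters are below one, the allele is repeatedly lost and fixed, and the path splits into excursions from $\{0,1\}$. Jenkins et al.\ \cite{JKRSSV} describe the diffusion by two Poisson processes of such excursions, read in alternation. Their main result \cite[Theorem 4.3]{JKRSSV} is an explicit Laplace transform for the entrance laws. With the resolvent of the killed diffusion \cite[Theorem 3.1]{JKRSSV}, it determines the two intensity measures.

The proof in \cite{JKRSSV} begins with the Green's function of the unkilled process and removes the boundary points one at a time. It then takes the Laplace exponent of the inverse local time at an interior point from \cite{PY}, evaluates it by hypergeometric connection formulae, and sends that point to the boundary. A shorter route is to quote the general theorem that, for a symmetric process, the density of the entrance law with respect to the speed measure is a hitting time density; see \cite[Theorem 1]{SVY} and \cite{FG,FT}. That theorem is the substance of what has to be proved. Its usual derivation for diffusions again needs the Green's function, its symmetry, and its relations to hitting times and to inverse local time. More recently, Sant and Valenti\'c \cite{SV} obtained the excursion measures as limits of those of the Moran model, and related the killed diffusion to an unkilled one by an $h$-transform.

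In this article we work directly at the boundary, starting from the martingale problem, the occupation formula that normalises local time, and It\^o's theorem. We need no Green's function for a process with a reflecting endpoint, no time reversal, and no limit of excursion measures. The Laplace exponent cancels from the argument and is recovered afterwards. The only hypergeometric identity used is Gauss's sum.

The tools are classical, and our contribution is the short path through them. Lemma \ref{lem:dynkin}, which we prove from scratch, is an integrated It\^o formula for a reflecting diffusion, in the spirit of \cite{StV}. The sum over excursions \eqref{eq:first} is the resolvent identity of \cite{Rogers}, also used in \cite{JKRSSV}. The idea that an entrance law is a boundary derivative goes back to \cite{IM}; see also \cite{Hsu}. Alternating between excursions from two endpoints appears in \cite{Yano} as well as \cite{JKRSSV}.

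Section \ref{sec:elem} fixes notation and proves the form of Dynkin's formula that we need. Section \ref{sec:killed} treats the killed diffusion. Section \ref{sec:exc} contains the pathwise construction, the main result (Theorem \ref{thm:main}), and the application to Hausdorff dimension. Appendix \ref{app} recalls two facts about hypergeometric functions and converts our formulae into those of \cite{JKRSSV}. No result of \cite{JKRSSV} is used in the proofs.

\section{Elementary facts and a boundary Dynkin formula}\label{sec:elem}

Fix $0<\theta_1,\theta_2<1$ and put $|\theta|=\theta_1+\theta_2$. Let $X$ be the diffusion on $[0,1]$ with generator
\[
\G=\frac12x(1-x)\frac{\dif^2}{\dif x^2}+\frac12(\theta_1-|\theta|x)\frac{\dif}{\dif x}
\quad\text{on } C^2([0,1]).
\]
As in \cite{JKRSSV}, we normalise the speed density and scale function by
\[
m(x)=\frac{x^{\theta_1-1}(1-x)^{\theta_2-1}}{B(\theta_1,\theta_2)},\qquad
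s(x)=2B(\theta_1,\theta_2)\int_0^x y^{-\theta_1}(1-y)^{-\theta_2}\dif y,
\]
and also write $m$ for the probability measure $m(x)\dif x$. With $DF:=F'/s'$ we have $\G F=(DF)'/m$. Passing from $X$ to $1-X$ exchanges $\theta_1$ and $\theta_2$, so it is enough to argue at the endpoint $0$.

Let $H_y=\inf\{t\ge0:X_t=y\}$ and $H=H_0\wedge H_1$. We take two textbook facts as given.
\begin{enumerate}
\item $X$ is a continuous strong Markov process which can reach every point of $[0,1]$ from every other, and $F(X_t)-\int_0^t\G F(X_r)\dif r$ is a martingale for $F\in C^2([0,1])$; see \cite[Chapter 10]{EK} and \cite[Section 15.6]{KT}.
\item $X$ has local times $L^y_t$, jointly continuous on $(t,y)\in[0,\infty)\times[0,1]$, such that $L^y$ grows only when $X=y$ and, for Borel $g\ge0$,
\begin{equation}\label{eq:occ}
\int_0^t g(X_r)\dif r=\int_0^1 g(y)L_t^y\,m(\dif y);
\end{equation}
see \cite[Section 5.4]{IM} or \cite[Section V.49]{RW}.
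\end{enumerate}
By \eqref{eq:occ}, $X$ spends zero time in $\{0,1\}$. A path from $0$ to $1$ passes through $x$, so $\PP_x(H_1\le t)\ge\PP_0(H_1\le t)>0$ for all $x$ and some $t$. Hence $H_1$ has a geometric tail and $\E_x[H_1]<\infty$.

Let $\mathcal C$ be the set of $F\in C([0,1])\cap C^2((0,1))$ with $\G F$ bounded on $(0,1)$. For such $F$ the function $(DF)'=m\,\G F$ is integrable. Thus $DF$ extends continuously to $[0,1]$, and $F'=s'DF$ is integrable. For example, $s\in\mathcal C$ and $Ds=1$.

\begin{lemma}\label{lem:dynkin}
Let $\lambda\ge0$, $x\in[0,1]$, and let $T\le H_1$ be a stopping time. Put $\Lambda_T(y)=\E_x[\int_0^Te^{-\lambda t}\dif L^y_t]$. Then $\Lambda_T(0)<\infty$ and, for every $F\in\mathcal C$,
\begin{equation}\label{eq:dynkin}
\E_x\left[\int_0^Te^{-\lambda t}(\lambda-\G)F(X_t)\dif t\right]
=F(x)-\E_x\left[e^{-\lambda T}F(X_T)\right]+DF(0)\,\Lambda_T(0).
\end{equation}
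\end{lemma}

\begin{proof}
Suppose first that $\max_yL_T^y$ is bounded by a constant. Then so is $T=\int L^y_T\,m(\dif y)$. Integration by parts gives $\Lambda_T(y)=\E_x[e^{-\lambda T}L_T^y+\lambda\int_0^Te^{-\lambda t}L^y_t\dif t]$, so $\Lambda_T$ is continuous by bounded convergence. Also $\Lambda_T(1)=0$.

We flatten $F$ near the endpoints. Let $\chi_\epsilon$ be smooth, zero near $0$ and $1$, equal to $1$ on $[\epsilon,1-\epsilon]$, and monotone on each of the two remaining intervals. Set $F_\epsilon(y)=F(0)+\int_0^y\chi_\epsilon F'$. Then $F_\epsilon\in C^2([0,1])$ and $\G F_\epsilon=\chi_\epsilon\G F+\chi_\epsilon'DF/m$. The ordinary Dynkin formula, with \eqref{eq:occ} applied to the term containing $\chi'_\epsilon$, gives
\[
\E_x\left[\int_0^Te^{-\lambda t}(\lambda F_\epsilon-\chi_\epsilon\G F)(X_t)\dif t\right]
=F_\epsilon(x)-\E_x\left[e^{-\lambda T}F_\epsilon(X_T)\right]+\int_0^1\chi_\epsilon'\,DF\,\Lambda_T\dif y.
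\]
As $\epsilon\to0$, we have $F_\epsilon\to F$ uniformly, $\chi_\epsilon\to1$ boundedly on $(0,1)$, and $\chi_\epsilon'(y)\dif y\to\delta_0-\delta_1$ weakly. This proves \eqref{eq:dynkin}.

For general $T$, apply this to $T\wedge T_k$, where $T_k=\inf\{t:\max_yL^y_t\ge k\}\uparrow\infty$. Since $\E_x[H_1]<\infty$, the two expectations displayed in \eqref{eq:dynkin} converge by dominated convergence. Finally $\Lambda_{T\wedge T_k}(0)\uparrow\Lambda_T(0)$, and the choice $F=s$ shows that this limit is finite.
\end{proof}

\section{The diffusion killed at the boundary}\label{sec:killed}

Fix $\lambda\ge0$ and let
\[
a,b=\frac{|\theta|-1\pm\sqrt{(|\theta|-1)^2-8\lambda}}{2},\qquad \gamma_\lambda=\Gamma(1-a)\Gamma(1-b).
\]
The numbers $a,b$ are real or complex conjugate, with real parts below $1$, so $0<\gamma_\lambda<\infty$. Since $a+b=|\theta|-1$ and $ab=2\lambda$, the equation $\G u=\lambda u$ is the hypergeometric equation \eqref{eq:ode} with $c=\theta_1$. In the variable $1-x$ it is the same equation with $c=\theta_2$. It therefore has the real solutions
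\begin{align*}
u_0(x)&=\frac{\gamma_\lambda}{\Gamma(1-\theta_1)\Gamma(2-\theta_2)}(1-x)^{1-\theta_2}\,\HG{\theta_1-a}{\theta_1-b}{2-\theta_2}{1-x},\\
u_1(x)&=\frac{\gamma_\lambda}{\Gamma(2-\theta_1)\Gamma(1-\theta_2)}x^{1-\theta_1}\,\HG{\theta_2-a}{\theta_2-b}{2-\theta_1}{x}.
\end{align*}
By Gauss's sum \eqref{eq:gauss}, they are continuous on $[0,1]$ with $u_i(i)=1$ and $u_i(1-i)=0$. In particular they belong to $\mathcal C$. The function $u_0Du_1-u_1Du_0$ has derivative $m(u_0\G u_1-u_1\G u_0)=0$, so it equals its value at $0$:
\begin{equation}\label{eq:w}
u_0Du_1-u_1Du_0=Du_1(0)=\frac{\gamma_\lambda}{2B(\theta_1,\theta_2)\Gamma(1-\theta_1)\Gamma(1-\theta_2)}=:w_\lambda>0.
\end{equation}
For bounded measurable $f$, define
\[
K_\lambda f(x)=\frac1{w_\lambda}\int_0^1u_1(x\wedge y)\,u_0(x\vee y)f(y)\,m(\dif y).
\]

\begin{lemma}\label{lem:ode}
If $f\in C([0,1])$, then $F=K_\lambda f$ belongs to $\mathcal C$ and
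\[
(\lambda-\G)F=f,\qquad F(0)=F(1)=0,\qquad DF(0)=\int_0^1u_0f\dif m.
\]
\end{lemma}

\begin{proof}
Splitting the integral at $x$ and differentiating, we get
\begin{align*}
w_\lambda F(x)&=u_0(x)\int_0^xu_1f\dif m+u_1(x)\int_x^1u_0f\dif m,\\
w_\lambda DF(x)&=Du_0(x)\int_0^xu_1f\dif m+Du_1(x)\int_x^1u_0f\dif m.
\end{align*}
The boundary values can be read off. One more differentiation and \eqref{eq:w} give $\G F=\lambda F-f$.
\end{proof}

\begin{theorem}\label{thm:killed}
For $\lambda\ge0$, $x\in[0,1]$ and bounded measurable $f$,
\[
R^{0,1}_\lambda f(x):=\E_x\left[\int_0^He^{-\lambda t}f(X_t)\dif t\right]=K_\lambda f(x).
\]
\end{theorem}

\begin{proof}
Both sides integrate $f$ against a measure of finite total variation, so we may take $f$ continuous. Use \eqref{eq:dynkin} with $F=K_\lambda f$ and $T=H$, noting that $F(X_H)=0$ and $L^0_H=0$.
\end{proof}

In the same way, $F=u_i$ gives $u_i(x)=\E_x[e^{-\lambda H};X_H=i]$.

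\section{Excursions}\label{sec:exc}

Start $X$ at $0$ and let $\tau_\ell=\inf\{t:L^0_t>\ell\}$. The components of $\{t:X_t\neq0\}$ are the non-empty intervals $(\tau_{\ell-},\tau_\ell)$. Each carries an excursion $\xi_\ell(t)=X_{(\tau_{\ell-}+t)\wedge\tau_\ell}$. For a path $\xi$, put
\[
\eta=\inf\{t>0:\xi(t)=0\},\qquad \zeta=\inf\{t>0:\xi(t)\in\{0,1\}\}.
\]
We use It\^o's theorem in the following standard form; see \cite[Sections VI.47--49]{RW} and \cite[Chapter IV]{BertoinLP}.

\begin{theorem}[It\^o \cite{Ito}]\label{thm:ito}
The pairs $(\ell,\xi_\ell)$ form a Poisson point process with intensity $\mathrm{Leb}\otimes N$, where $N(\eta>t)<\infty$ for $t>0$. Under $N$, on $\{t<\eta\}$ and given the path up to time $t>0$, the path continues as $X$ started from $\xi(t)$ and stopped at $H_0$. For predictable $Z\ge0$ and measurable $\Phi\ge0$,
\begin{equation}\label{eq:comp}
\E_0\Bigl[\sum_\ell Z_{\tau_{\ell-}}\Phi(\xi_\ell)\Bigr]=\E_0\left[\int_0^\infty Z_t\dif L_t^0\right]N(\Phi).
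\end{equation}
\end{theorem}

Let $n^{0\to1}$ be the image of $N$ under stopping at $\zeta$. Define $n^{1\to0}$ in the same way from the excursions away from $1$ and the local time $L^1$. These are the excursion measures of \cite{JKRSSV}. Call an excursion \emph{switching} if $\xi(\zeta)\ne\xi(0)$. Switching excursions have positive mass because $H_0$ and $H_1$ are finite. They have finite mass because a continuous path crosses $[0,1]$ only finitely often in bounded time.

Take independent Poisson point processes $\Xi^i$, $i\in\{0,1\}$, with intensities $\mathrm{Leb}\otimes n^{i\to1-i}$. Cut each into \emph{blocks} just after every switching excursion. A block $\{(\ell,\xi_\ell)\}$ of $\Xi^i$ defines a path from $i$ to $1-i$: with $\sigma_\ell=\sum_{k\le\ell}\zeta(\xi_k)$, summed within the block, the path equals $\xi_\ell(t-\sigma_{\ell-})$ for $t\in(\sigma_{\ell-},\sigma_\ell]$, and equals $i$ at all other times before its end.

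\begin{proposition}\label{prop:path}
Lay the blocks of $\Xi^i$ and $\Xi^{1-i}$ end to end alternately, beginning with $\Xi^i$. The resulting path has law $\PP_i$.
\end{proposition}

\begin{proof}
Since $X$ spends zero time at $0$, we have $\tau_\ell=\sum_{k\le\ell}\eta(\xi_k)$. By Theorem \ref{thm:ito}, the first block of $\Xi^0$ therefore has the law of $(X_t)_{t\le H_1}$ under $\PP_0$, and symmetrically for $\Xi^1$. The blocks of each $\Xi^i$ are independent and identically distributed, by the strong Markov property of Poisson point processes. By the strong Markov property of $X$, cutting $X$ whenever it completes a crossing of $[0,1]$ gives independent pieces with the same alternating laws. Their durations sum to infinity, by continuity of $X$.
\end{proof}

To start from an interior point, one first runs an independent copy of $X$ until time $H$.

It remains to identify the intensities. Under $n^{i\to1-i}$ the path before $\zeta$ moves as the killed diffusion, whose resolvent is given by Theorem \ref{thm:killed}. So the measure is determined by its entrance law $n^{i\to1-i}(\xi(t)\in\dif x,\,t<\zeta)$, $t>0$. This is weakly right-continuous in $t$, and is in turn determined by the Laplace transforms
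\[
n_\lambda^{i\to1-i}(f):=n^{i\to1-i}\left(\int_0^\zeta e^{-\lambda t}f(\xi(t))\dif t\right).
\]

\begin{theorem}\label{thm:main}
For every $\lambda\ge0$ and $i\in\{0,1\}$ we have $n_\lambda^{i\to1-i}(\dif x)=u_i(x)\,m(\dif x)$. Explicitly,
\begin{align*}
n_\lambda^{0\to1}(\dif x)&=\frac{\Gamma(1-a)\Gamma(1-b)\,x^{\theta_1-1}}{B(\theta_1,\theta_2)\Gamma(1-\theta_1)\Gamma(2-\theta_2)}\,\HG{\theta_1-a}{\theta_1-b}{2-\theta_2}{1-x}\dif x,\\
n_\lambda^{1\to0}(\dif x)&=\frac{\Gamma(1-a)\Gamma(1-b)\,(1-x)^{\theta_2-1}}{B(\theta_1,\theta_2)\Gamma(2-\theta_1)\Gamma(1-\theta_2)}\,\HG{\theta_2-a}{\theta_2-b}{2-\theta_1}{x}\dif x.
\end{align*}
\end{theorem}

\begin{proof}
By symmetry take $i=0$. Let $f\ge0$ be continuous and put $C_\lambda=\E_0[\int_0^{H_1}e^{-\lambda t}\dif L^0_t]$. Up to a null set, $[0,H_1]$ is the disjoint union of the intervals $(\tau_{\ell-},\tau_{\ell-}+\zeta(\xi_\ell))$ with $\tau_{\ell-}\le H_1$. So \eqref{eq:comp}, with $Z_t=e^{-\lambda t}1_{\{t\le H_1\}}$ and $\Phi(\xi)=\int_0^\zeta e^{-\lambda t}f(\xi(t))\dif t$, gives
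\begin{equation}\label{eq:first}
\E_0\left[\int_0^{H_1}e^{-\lambda t}f(X_t)\dif t\right]=C_\lambda\,n_\lambda^{0\to1}(f).
\end{equation}
On the other hand, \eqref{eq:dynkin} with $F=K_\lambda f$, $x=0$ and $T=H_1$ gives, by Lemma \ref{lem:ode},
\begin{equation}\label{eq:second}
\E_0\left[\int_0^{H_1}e^{-\lambda t}f(X_t)\dif t\right]=C_\lambda\int_0^1u_0f\dif m.
\end{equation}
The constant $C_\lambda$ is finite by Lemma \ref{lem:dynkin}, and non-zero by \eqref{eq:second} with $f=1$. Cancelling it proves the theorem.
\end{proof}

\begin{remark}\label{rem:two}
The value $\lambda=(|\theta|-1)^2/8$, excluded in \cite{JKRSSV}, needs no special treatment. Formula \eqref{eq:theirs} below restates Theorem \ref{thm:main} in the form of \cite[Theorem 4.3]{JKRSSV}. The two agree except for a factor $2$ in the denominator of the statement there. That factor is a misprint: the proof in \cite{JKRSSV} multiplies the expressions in Lemmas 3.1 and 4.1 of that paper, whose factors $2$ and $1/2$ cancel.
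\end{remark}

This completes the description of $X$ by its excursions. We now evaluate the factor that was cancelled.

\begin{corollary}\label{cor:exp}
For $\lambda\ge0$,
\[
\Psi(\lambda):=n^{0\to1}\left(1-e^{-\lambda\zeta}1_{\{\xi(\zeta)=0\}}\right)
=\frac{\Gamma(|\theta|)\Gamma(1-a)\Gamma(1-b)}{2\Gamma(1-\theta_1)\Gamma(\theta_2)\Gamma(\theta_1-a)\Gamma(\theta_1-b)}.
\]
Switching excursions from either endpoint occur at rate $1/\bigl(2B(\theta_1,\theta_2)B(1-\theta_1,1-\theta_2)\bigr)$.
\end{corollary}

\begin{proof}
The exponential formula for Poisson processes gives $\E_0[e^{-\lambda\tau_\ell};\tau_\ell<H_1]=e^{-\ell\Psi(\lambda)}$. Integrating over $\ell$ yields $C_\lambda=1/\Psi(\lambda)$. Formula \eqref{eq:dynkin} with $F=u_0$, $x=0$ and $T=H_1$ reads $0=1+C_\lambda Du_0(0)$. Hence $\Psi(\lambda)=-Du_0(0)$.

The function $\phi(x)=\HG{a}{b}{\theta_1}{x}$ solves $\G\phi=\lambda\phi$, so $\phi=u_0+\phi(1)u_1$. It is smooth at $0$, so $D\phi(0)=0$. Therefore $\Psi(\lambda)=\phi(1)w_\lambda$, and \eqref{eq:w} and \eqref{eq:gauss} give the formula. The switching rate is $\Psi(0)$, for which $\{a,b\}=\{0,|\theta|-1\}$.
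\end{proof}

\subsection{The Hausdorff dimension of the boundary visits}
As in \cite{JKRSSV}, the growth of $\Psi$ determines the size of the sets $\mathcal R_i=\{t\ge0:X_t=i\}$.

\begin{theorem}
For every $t>0$, we have $\dim_{\mathrm H}(\mathcal R_0\cap[0,t])=1-\theta_1$ $\PP_0$-almost surely, and $\dim_{\mathrm H}(\mathcal R_1\cap[0,t])=1-\theta_2$ $\PP_1$-almost surely.
\end{theorem}

\begin{proof}
The set $\mathcal R_0$ is the closed range of the subordinator $\tau$, whose Laplace exponent is $\Psi_N(\lambda)=N(1-e^{-\lambda\eta})$. By \cite[Corollary 5.3]{BertoinSub}, the part of this range in $[0,t]$ almost surely has dimension $\liminf_{\lambda\to\infty}\log\Psi_N(\lambda)/\log\lambda$. The integrands defining $\Psi$ and $\Psi_N$ differ only on switching excursions, so $0\le\Psi-\Psi_N\le\Psi(0)$.

For large $\lambda$ we have $b=\bar a$, with fixed real part and $|a|^2=2\lambda$. Corollary \ref{cor:exp} and Stirling's formula \cite[(5.11.12)]{DLMF} show that $\Psi(\lambda)$ is a constant multiple of
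\[
\left|\frac{\Gamma(1-a)}{\Gamma(\theta_1-a)}\right|^2\sim(2\lambda)^{1-\theta_1}.
\]
This proves the claim for $\mathcal R_0$, and the other follows by symmetry.
\end{proof}

\appendix
\renewcommand{\theequation}{\thesection\arabic{equation}}
\setcounter{equation}{0}

\section{Hypergeometric functions}\label{app}

\subsection{The two facts used above}
Let $c\notin\mathbb Z$ and $\HG{a}{b}{c}{x}=\sum_{k\ge0}\frac{(a)_k(b)_k}{(c)_kk!}x^k$. For all complex $a,b$, the equation
\begin{equation}\label{eq:ode}
x(1-x)u''+\bigl(c-(a+b+1)x\bigr)u'-ab\,u=0
\end{equation}
is solved on $(0,1)$ by $\HG{a}{b}{c}{x}$ and by $x^{1-c}\,\HG{a-c+1}{b-c+1}{2-c}{x}$, as substitution of the series shows; see \cite[Section 15.10]{DLMF}. If $\Re(c-a-b)>0$, the series converges uniformly on $[0,1]$, and Gauss's sum \cite[(15.4.20)]{DLMF} states that
\begin{equation}\label{eq:gauss}
\HG{a}{b}{c}{1}=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}.
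\end{equation}

\subsection{Comparison with the original formulae}
This subsection is only a change of basis, and nothing above depends on it. Take $\lambda>0$, since the formulae of \cite{JKRSSV} contain $\Gamma(a)\Gamma(b)$ and must be read as limits at $\lambda=0$. They use the solutions $\phi(x)=\HG{a}{b}{\theta_1}{x}$ and $\psi(x)=\HG{a}{b}{\theta_2}{1-x}$. Comparing boundary values gives $\phi=u_0+pu_1$ and $\psi=qu_0+u_1$, where
\[
p=\frac{\Gamma(\theta_1)\Gamma(1-\theta_2)}{\Gamma(\theta_1-a)\Gamma(\theta_1-b)},\qquad
q=\frac{\Gamma(\theta_2)\Gamma(1-\theta_1)}{\Gamma(\theta_2-a)\Gamma(\theta_2-b)}.
\]
Both exceed $1$, since the series for $\phi$ and $\psi$ have positive coefficients. From $a+b=|\theta|-1$ and $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$,
\begin{equation}\label{eq:pq}
\begin{split}
pq-1&=\frac{\sin\pi(\theta_1-a)\sin\pi(\theta_1-b)}{\sin\pi\theta_1\sin\pi\theta_2}-1
=\frac{\sin\pi a\sin\pi b}{\sin\pi\theta_1\sin\pi\theta_2}\\
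&=\frac{\Gamma(\theta_1)\Gamma(1-\theta_1)\Gamma(\theta_2)\Gamma(1-\theta_2)}{\Gamma(a)\Gamma(b)\Gamma(1-a)\Gamma(1-b)}.
\end{split}
\end{equation}
Since $u_0=\frac{p}{pq-1}(\psi-\phi/p)$, Theorem \ref{thm:main} becomes
\begin{equation}\label{eq:theirs}
n_\lambda^{0\to1}(\dif x)=\frac{\Gamma(a)\Gamma(b)\Gamma(1-a)\Gamma(1-b)}{\Gamma(1-\theta_1)\Gamma(\theta_2)\Gamma(\theta_1-a)\Gamma(\theta_1-b)}\left[\psi(x)-\frac{\phi(x)}p\right]m(\dif x),
\end{equation}
and symmetrically for $n_\lambda^{1\to0}$. This is \cite[Theorem 4.3]{JKRSSV}, corrected as in Remark \ref{rem:two}.

The kernel of $R^{0,1}_\lambda$ with respect to $m$ is written in \cite[Theorem 3.1]{JKRSSV} as
\[
\frac{2\Gamma(a)\Gamma(b)}{\Gamma(|\theta|)}\left[\phi(x\wedge y)\psi(x\vee y)-\frac{\psi(x)\psi(y)}q-u_1(x)\left(\phi(y)-\frac{\psi(y)}q\right)\right].
\]
Because $\phi-\psi/q=(p-1/q)u_1$ and $\psi-u_1=qu_0$, the bracket equals $(pq-1)u_1(x\wedge y)u_0(x\vee y)$. By \eqref{eq:w} and \eqref{eq:pq}, $2\Gamma(a)\Gamma(b)(pq-1)/\Gamma(|\theta|)=1/w_\lambda$. So this is the kernel of Theorem \ref{thm:killed}.

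\end{document}
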